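# A short combinatorial proof of Croot's theorem on unit fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croot settled the Erdős–Graham colouring conjecture by showing that a set of suitably smooth integers with reciprocal sum greater than 6 has a subset with reciprocal sum 1. We give a short proof that uses no Fourier analysis. Its only inputs are the pigeonhole principle, Bézout's identity and Mertens' estimate. The proof also widens the range of parameters and replaces 6 by $2+\varepsilon$, and we show that the constant 2 is best possible.

## 1. Introduction

For a finite set $A$ of positive integers, call $R(A)=\sum_{n\in A}1/n$ the *mass* of $A$. Let $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity. The Main Theorem of [3] is as follows.

**Theorem (Croot).** *Fix $\theta,\delta>0$ with $\theta+\delta<1/4$, and let $N$ be large. Let $C$ be a set of integers $n\in[N,N^{1+\delta}]$ that have no prime power divisor exceeding $N^\theta$ and satisfy $\omega(n)\sim\Omega(n)\sim\log\log n$. If $R(C)>6$, then $R(S)=1$ for some $S\subseteq C$.*

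### Previous work

Croot counts the subsets $S$ with an exponential sum. Bloom [1] refined this method to show that every set of positive upper density has a finite subset of mass 1. Liu and Sawhney [6] simplified a key step of Bloom's argument, and proved that every $A\subseteq[1,N]$ with $R(A)\ge(\log N)^{4/5+\varepsilon}$ has a subset of mass 1 when $N$ is large. These two papers handle far less smooth integers, and we do not reprove their results.

All three proofs split a Fourier expansion into major and minor arcs, and control the minor arcs by an inverse theorem about multiples in short intervals. I know of no earlier proof of Croot's theorem that avoids this scheme.

### What is new

Put $\ell=\log\log N$. Call an integer $n\in[N,N^{1+\delta}]$ *admissible* if every prime power dividing $n$ is at most $N^\theta$ and
$$0.99\,\ell\le\omega(n)\le\Omega(n)\le2\ell .$$

**Theorem 1.** *Fix $\theta,\delta,\varepsilon>0$ with $4\theta+\delta<1$, and let $N$ be sufficiently large. If $C$ is a set of admissible integers with $R(C)\ge2+\varepsilon$, then $R(S)=1$ for some $S\subseteq C$.*

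Each hypothesis is weaker than the corresponding one of Croot, so Theorem 1 contains his theorem. Section 5 shows that the constant 2 cannot be lowered, and deduces the colouring theorem.

The proof constructs $S$ directly. A greedy choice gives a sum within $1/N$ of 1. Bézout's identity writes the error as a short sum of terms $\pm1/n$, with repetitions (Lemma 3). The pigeonhole principle lets us realise each such term by exchanging one small reserved subset of $C$ for another (Lemma 2). The Bézout step needs a connectivity condition, which Lemma 4 supplies.

This replaces the exponential sum and all three propositions of [3]. We need no regularisation at each prime power, no tuning of the total mass, no inverse theorem for short intervals, and no extraction and recombination of six subsets.

### Credit

Lemma 4 adapts ideas of Croot: his Lemmas 2 and 3, his separation of large from small prime factors, and his use of $3/e>1$. We prove it in full. Lemma 2 is the standard argument with maximal dissociated sets (see [7, Chapter 4]). Reserving elements to correct a final error is the absorption method. Conlon, Fox, He, Mubayi, Pham, Suk and Verstraëte [2] applied that method to unit fractions when all denominators up to $N$ are available, using different absorbers based on a structure theorem for subset sums.

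## 2. Notation

Fix $C$ as in Theorem 1. All asymptotics are as $N\to\infty$, uniformly in $C$, and $p$ always denotes a prime. We use Mertens' estimate in the form
$$\sum_{p\le x}\frac1{p-1}=\log\log x+O(1).$$

Write $[A]$ for the least common multiple of $A$, with $[\emptyset]=1$. Put
$$L=[C],\qquad k=\log_2(NL),\qquad K=N^{1-2/\ell},\qquad T=\lceil 2k^2N^{1+\delta}/K\rceil .$$
A chain of distinct divisors of $L$, ordered by divisibility, has at most $k$ terms. Since $L$ divides $\lfloor N^\theta\rfloor!$, we have $k\le N^{\theta+o(1)}$. Hence
$$k^2T/N\le N^{4\theta+\delta-1+o(1)}=o(1).\tag{1}$$

Let $y=N^{1/\ell^2}$. The *core* of $n\in C$ is its largest divisor composed of primes greater than $y$. Every core is at least $N/y^{2\ell}=K$. Grouping the elements of a set $D\subseteq C$ by their cores partitions $D$ into *classes*.

Two sets $A,A'\subseteq C$ are *linked* if $\gcd([A],[A'])\ge K$. The *graph of $D$* has the classes of $D$ as vertices, with two classes adjacent when they are linked.

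## 3. Three lemmas

**Lemma 2.** *Every $D\subseteq C$ has a subset $B$ with $|B|\le k$ such that, for each $n\in D\setminus B$, there are $U,V\subseteq B$ with $1/n=R(U)-R(V)$.*

We call such a set $B$ a *basis* of $D$.

*Proof.* Let $B$ be a maximal subset of $D$ whose $2^{|B|}$ subsets have distinct masses. These masses are multiples of $1/L$ in $[0,N)$, so $|B|\le k$. If $n\in D\setminus B$, then two different subsets of $B\cup\{n\}$ have equal mass. By the choice of $B$, exactly one of them contains $n$. Write them as $U$ and $V\cup\{n\}$. ∎

For nonempty $A\subseteq C$, consider lists of numbers $\pm1/n$ with $n\in A$, repetitions allowed. Let $w(A)$ be the least length of such a list for which every multiple of $1/[A]$ in $[-1/K,1/K]$ is the sum of a (possibly empty) sublist.

**Lemma 3.** *If $D\subseteq C$ is nonempty and its graph is connected, then $w(D)\le T$.*

*Proof.* Taking $\lfloor n/K\rfloor$ copies each of $1/n$ and $-1/n$ shows that $w(\{n\})\le2N^{1+\delta}/K$.

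Next we claim that
$$w(A\cup A')\le w(A)+w(A')\quad\text{if $A$ and $A'$ are linked.}\tag{2}$$
Let $t\in[-1/K,1/K]$ be a multiple of $1/[A\cup A']$. By Bézout's identity, $t=u+u'$ with $u\in\frac1{[A]}\mathbb Z$ and $u'\in\frac1{[A']}\mathbb Z$. Both groups contain $1/g$, where $g=\gcd([A],[A'])\ge K$. By moving a multiple of $1/g$ from one summand to the other, we can arrange that $u\in[0,1/K]$ if $t\ge0$, and $u\in[-1/K,0]$ if $t<0$. Then $|u'|\le1/K$ as well. So concatenating the lists for $A$ and $A'$ proves (2).

Now suppose that nonempty sets $A_1,\dots,A_r\subseteq C$ form a connected graph under linking. Order them so that each set after the first is linked to an earlier one, and hence to the union of the earlier ones. Form their union one set at a time. If adding $A_j$ leaves the least common multiple unchanged, the old list still works. Otherwise $w$ grows by at most $w(A_j)$, by (2). The least common multiple takes at most $k$ values, so
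$$w(A_1\cup\dots\cup A_r)\le k\max_j w(A_j).\tag{3}$$

The singletons in one class are pairwise linked, because their common core is at least $K$. So (3) gives $w(A)\le2kN^{1+\delta}/K$ for every class $A$ of $D$. Applying (3) to the classes gives $w(D)\le T$. ∎

Put $s(m)=\sum_{p\mid m}1/(p-1)$. Call $A\subseteq C$ *rich* if $s([A])>0.35\,\ell$, and *poor* otherwise.

**Lemma 4.**

(i) *Among any three rich sets, two are linked.*

(ii) *For each $d$ in some set of cores, let $A_d\subseteq C$ be a poor set whose elements all have core $d$. Then $\sum_dR(A_d)=o(1)$.*

*Proof.* (i) An integer $g\le N$ has at most $\log_2N$ prime factors, so those exceeding $\log N$ contribute $O(1)$ to $s(g)$. By Mertens' estimate, $s(g)\le\log\ell+O(1)$. If $A_1,A_2,A_3$ were rich and pairwise unlinked, inclusion–exclusion would give
$$\ell+O(1)\ge s(L)\ge\sum_is([A_i])-\sum_{i<j}s\big(\gcd([A_i],[A_j])\big)\ge1.05\,\ell-O(\log\ell),$$
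which is false for large $N$.

(ii) If $m$ runs over the integers composed of primes from a finite set $\mathcal P$, then
$$\sum_m\frac{e^{\omega(m)}}m=\prod_{p\in\mathcal P}\Big(1+\frac e{p-1}\Big)\le\exp\Big(e\sum_{p\in\mathcal P}\frac1{p-1}\Big).\tag{4}$$
Each $n\in A_d$ equals $dm$, where $\omega(d)+\omega(m)\ge0.99\,\ell$ and $m$ is composed of primes dividing $[A_d]$. Since $0.35e<0.96$, inequality (4) gives
$$R(A_d)\le e^{-0.99\ell}\,\frac{e^{\omega(d)}}d\,e^{0.35e\ell}\le e^{-0.03\ell}\,\frac{e^{\omega(d)}}d .$$
Cores are composed of primes in $(y,N]$, and $\sum_{y<p\le N}1/(p-1)=2\log\ell+O(1)$. A second use of (4) therefore gives $\sum_dR(A_d)\ll e^{-0.03\ell}\ell^{2e}=o(1)$. ∎

## 4. Proof of Theorem 1

**Pruning.** Start with $D=C$. A *round* consists of three steps.

1. For $i=1,\dots,T$ in turn, choose a basis $B_i$ of the current set $D$ and remove it from $D$.
2. Remove every poor class of $D$.
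3. If the graph of $D$ is disconnected, keep only a component of largest mass.

Repeat until some round leaves $[D]$ unchanged. The values of $[D]$ at the starts of the rounds form a chain of distinct divisors of $L$, so there are at most $k$ rounds. We now bound the mass lost over all rounds.

Step 1 removes at most $k^2T$ elements in total. Their mass is $o(1)$ by (1).

Once Step 2 removes a class, no element with that core remains. So the classes it removes have distinct cores, and their total mass is $o(1)$ by Lemma 4(ii).

When Step 3 begins, all classes are rich. By Lemma 4(i) the graph has at most two components, so Step 3 keeps at least half of the mass. Moreover, it removes something in at most one round. Indeed, suppose it discards a class $A$. Then $A$ is rich and is not linked to any subset of a retained class. Every later class is such a subset, so by Lemma 4(i) any two rich classes in a later round are linked to each other.

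The final set $D$ therefore satisfies
$$R(D)\ge\tfrac12R(C)-o(1)>1,$$
and its graph is connected. Let $B_1,\dots,B_T$ be the bases removed in the last round. They are disjoint from one another and from $D$. Since that round did not change $[D]$, **every element of every $B_i$ divides $[D]$.**

**Constructing $S$.** By Lemma 3 there are $t_1,\dots,t_m$ with $m\le T$, each of the form $\pm1/n$ with $n\in D$, whose subsums include every multiple of $1/[D]$ in $[-1/K,1/K]$. Each $B_i$ is a basis of a set containing $D$, so we can write
$$t_i=R(U_i)-R(V_i)\qquad\text{with }U_i,V_i\subseteq B_i .$$
Put $v=\sum_{i\le m}R(V_i)$. By (1), $v\le kT/N<1$.

Let $D_0$ be a maximal subset of $D$ with $R(D_0)\le1-v$. Since $R(D)>1$, we have $D_0\ne D$, and so
$$t:=1-v-R(D_0)\in[0,1/N)\subseteq[0,1/K].$$
All denominators occurring in $v$ and $R(D_0)$ divide $[D]$, so $t$ is a multiple of $1/[D]$. Hence $t=\sum_{i\in I}t_i$ for some $I\subseteq\{1,\dots,m\}$. The disjoint union
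$$S=D_0\ \cup\ \bigcup_{i\in I}U_i\ \cup\bigcup_{i\le m,\ i\notin I}V_i$$
is a subset of $C$, and $R(S)=R(D_0)+v+\sum_{i\in I}t_i=1$. ∎

## 5. Two complements

Neither result in this section is needed for Theorem 1. The first shows that the constant 2 is optimal, even under Croot's original hypotheses.

**Proposition 5.** *Fix $\theta,\delta>0$. For large $N$ there is a set $C$ of squarefree admissible integers, each with $\omega(n)=\ell+O(1)$, such that $R(C)\ge2-2/N$ and no subset of $C$ has mass 1.*

*Proof.* Assign the primes alternately, in increasing order, to two sets $\mathcal P_1$ and $\mathcal P_2$. Their masses in any interval $(a,b]$ differ by at most $1/a$. Fix an integer $r\ge(1+\delta)/\theta$ and put $j=\lfloor\ell\rfloor$. For $i=1,2$, let $E_i$ consist of all products of

- $j$ distinct primes from $\mathcal P_i\cap(\ell,y]$, and
- $r$ distinct primes from $\mathcal P_i\cap(N^{1/r},N^{(1+\delta/2)/r}]$.

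These products are admissible, since $y^j=N^{o(1)}$.

By Mertens' theorem, $\sum_{p\le x}1/p=\log\log x+c_0+o(1)$ for a constant $c_0$. So the two sets of primes above have masses $(\frac12+o(1))\ell$ and $\frac12\log(1+\delta/2)+o(1)$. These estimates still hold after omitting at most $j$ primes from the first set and at most $r$ from the second. Choosing the primes one at a time and using Stirling's formula, we get
$$R(E_i)\gg\frac{\big((\frac12+o(1))\ell\big)^j}{j!}=\Big(\frac e2+o(1)\Big)^j\longrightarrow\infty .$$

We may therefore choose $C_i\subseteq E_i$ with $1-1/N\le R(C_i)<1$. Let $C=C_1\cup C_2$. Suppose that $R(S_1)+R(S_2)=1$ with $S_i\subseteq C_i$. The two summands have coprime denominators, so both are integers. Both lie in $[0,1)$, so both are 0, a contradiction. ∎

Finally we recover the colouring theorem, by the same deduction as in [3].

**Corollary 6 (Croot).** *There is a constant $b$ such that every $r$-colouring of the integers in $[2,b^r]$ has a monochromatic set of mass 1.*

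*Proof.* Take $\theta=1/5$ and $\delta=1/10$, and let $N\le x\le N^{1.1}/2$. By Dickman's theorem [4], the number of integers in $(x,2x]$ with no prime factor above $x^{1/6}$ is $(\rho(6)+o(1))x$, where $\rho(6)>0$. Note that $x^{1/6}<N^\theta$.

Only $o(x)$ integers up to $2x$ are divisible by a prime power $p^a>N^\theta$ with $a\ge2$, because $\sum_p\sum_{a\ge2}p^{-a}$ converges. Only $o(x)$ violate the conditions on $\omega$ and $\Omega$, because both functions have normal order $\log\log n$ (Hardy and Ramanujan [5]).

Summing over dyadic intervals, the admissible integers have mass at least $c\log N$ for an absolute constant $c>0$ and all large $N$. Take $N=e^{\lambda r}$, where $\lambda\ge3/c$ is a sufficiently large constant. The admissible integers of some colour then have mass at least 3, so Theorem 1 applies. Thus $b=e^{1.1\lambda}$ works. ∎
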